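\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Capped by the Clock:\\ A Short Proof that Sudden Bad News Misallocates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hirsch and Tang (2025) show that when agents queue for a scarce good, sudden bad news about the length of the line rules out assortative efficiency. We derive their theorem from one inequality: in an efficient equilibrium, the expected market-clearing price is at most the time left on the clock, and the two are equal whenever someone joins. Sudden bad news would push the expected price above the clock. The proof is self-contained, uses no auxiliary auction, and covers every information policy and every equilibrium of their model, symmetric or not. (\emph{JEL} D44, D82)
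\end{abstract}

\section{Introduction}

A person who lines up for a scarce good pays for it with time, and the most he can pay is the time left until the doors open. This limit falls as the day goes on. News that the line is long makes him willing to pay more, but it may arrive too late for him to do so.

As a running example, suppose that a box office has two tickets for three customers, whose values are uniform on $[0,1]$, and that it announces every arrival. If the tickets go to the two highest values, then incentives require each winner to pay, on average, the value of the customer he displaces. A customer with value $x$ who comes first displaces the lower of two values drawn from $[0,x]$, so he arrives with $x/3$ left on the clock. Once his arrival is announced, a customer with value just below $x$ must displace a single rival, which costs about $x/2$. Only $x/3$ remains, so the allocation cannot be efficient after all.

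\citet{hita25} prove that this failure is general. Under any policy for releasing information about the queue, an equilibrium that can produce what they call \emph{sudden bad news} is assortatively inefficient. This is their main result, and we restate it as Theorem~\ref{thm:main}. Their proof passes through four lemmas and a proposition. It extends payoff equivalence to uncertain supply and demand, solves an auxiliary sealed-bid auction, derives comparative statics of the resulting payments, and characterizes entry times by an equivalence. A second contradiction, nested in the first, then determines the highest type's payment just before the news.

We give a shorter proof by following one random variable, the price $Y$ that an agent's value must exceed for him to be served. Lemma~\ref{lem:clock} states that in an efficient equilibrium, with $t$ left on the clock,
\[
\E[Y\mid\text{current information}]\le t,\qquad\text{with equality whenever someone joins.}
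\]
The lemma needs no formula for bids or for the distribution of $Y$. We apply the equality to types who joined before the news and the inequality after it, and the theorem follows. We never have to show that a given type must join at a given time, or that payments rise with the highest remaining value, or to solve the game just before the news.

Both proofs rely on the agents outside the queue having values below a common cutoff. Hirsch and Tang take this as a consequence of efficiency. We prove it as Lemma~\ref{lem:cutoff}. For symmetric equilibria this takes a few lines, and Section~\ref{sec:results} is then the whole argument. Asymmetric strategies need a further step, which has no counterpart in their paper and which we supply in Appendix~\ref{app:asym}.

Section~\ref{sec:lit} reviews earlier work, Section~\ref{sec:model} recalls the model, Section~\ref{sec:results} proves the theorem, and Section~\ref{sec:conclusion} concludes.

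\subsection{Related Literature}\label{sec:lit}

\subsection*{Multi-Unit Descending Auctions}

The view of a queue as an auction goes back to \citet{hosh82}. \citet{grrawa14} prove inefficiency for a strictly descending auction in which each sale is public, as in our example. The closest work is \citet{hita25}, whose proof is the only one we know for general policies. The model and the theorem are theirs. So are two ideas that we keep: bad news calls for a payment that the clock no longer permits, and different supplies can be compared by adding one draw at a time.

\subsection*{Payoff Equivalence}

The convexity argument in Lemma~\ref{lem:clock} is the standard one behind payoff equivalence \citep{myer81}, and we write it out. \citet{bukl94} use revenue equivalence to express the price at which a buyer stops a falling clock as a conditional expectation of the highest losing value. In their market the remaining supply is known and the price can rise again. Lemma~\ref{lem:clock} applies that reasoning under an arbitrary information policy.

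\section{Model}\label{sec:model}

We use the model of \citet{hita25}.

\subsection{Setup}

There are $n$ risk-neutral agents with unit demand and $k<n$ identical items. Write $m=n-k$ for the number of agents who must go without. Values are private and independent, with a common atomless distribution $F$ of full support on $[0,\bar v]$.

A clock $t$ counts down to $0$. Each agent may try once to join the queue, and he is \emph{waiting} until he does. The first $k$ agents to try are served, with ties broken uniformly at random. An agent with value $v$ who joins at $t$ and is served gets $v-t$, and we call $t$ his payment. Everyone else gets $0$. When $\kappa\ge1$ items remain unclaimed, a waiting agent has $m+\kappa-1$ waiting rivals.

\subsection{Game Procedure and Information Policies}

An announcer commits to an \emph{information policy} $p$. It selects the time and content of her next public message, possibly at random, from the record of past messages and entry times. This record does not name the agents. She sends finitely many messages, and waiting agents cannot see the queue.

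While the clock runs, each waiting agent holds a planned entry time strictly below the time at which he chose it, and he revises this plan after messages. The earliest planned entry or message takes place, and a message wins a tie. The clock then pauses. Agents may respond to a message by joining at once, and the announcer may respond to an entry with a message. When there is no response, the clock resumes. Call this game $\mathcal Q(p)$.

\subsection{Equilibrium}

A strategy gives an agent's planned entry time as a function of his value, the messages so far and the clock. Agents may use different strategies. By a \emph{history} $h$ we mean the public information at a moment when agents can join and items remain. Along a play of the game, only finitely many histories share a clock time. We say that a type of an agent \emph{has joined}, \emph{is waiting} or \emph{joins} at $h$ according to what his strategy prescribes for that type along $h$.

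For a given agent, $\Prob_h$ and $\E_h$ condition on $h$, on his still waiting, and on some item remaining. The last condition does not affect his choices, since a full queue gives him $0$ whatever he does. His \emph{belief} $\mu_h\in\Delta(\{1,\dots,k\})$ is the law of $\kappa$ under $\Prob_h$. As in \citet{hita25}, an \emph{equilibrium} is a perfect Bayesian equilibrium in which this belief is common to the waiting agents. We write $\mu_{t^+}$ for the belief at time $t$ before the announcer can speak, and $\mu_{t^-}$ for the belief after her first message at $t$, or after her silence if she sends none.

\begin{definition}
An equilibrium is \emph{assortatively efficient}, or \emph{efficient} for short, if with probability one it serves the $k$ agents whose values are highest.
\end{definition}

Statements about histories hold along almost every play, after a null set of types is discarded. Appendix~\ref{app:null} spells out this convention.

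\section{Results}\label{sec:results}

\subsection{Benchmark: The Clearing Price}

Fix an agent, and let his \emph{price} $Y$ be the $m^{\text{th}}$ lowest of the other $n-1$ values. An efficient allocation serves him if $v>Y$ and does not if $v<Y$.

For $x>0$ and $\kappa\ge1$, let $g_\kappa(x)$ be the mean of the $m^{\text{th}}$ lowest of $m+\kappa-1$ independent draws from $F$ conditioned on $[0,x]$, and put
\[
\varphi(x,\mu)=\sum_{\kappa=1}^k\mu(\kappa)\,g_\kappa(x).
\]
Each draw can be written as $F^{-1}(F(x)Z)$ with $Z$ uniform on $[0,1]$, so $g_\kappa$ and $\varphi$ are continuous in $x$. An extra draw never raises the $m^{\text{th}}$ lowest and lowers it with positive probability, so $g_\kappa(x)$ is strictly decreasing in $\kappa$. Writing $\succeq$ for first-order stochastic dominance, we get
\begin{equation}\label{eq:fosd}
\mu\succeq\mu'\quad\Longrightarrow\quad\varphi(x,\mu)\le\varphi(x,\mu'),\quad\text{strictly if }\mu\succ\mu'.
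\end{equation}

\subsection{Main Results}

\begin{definition}[Hirsch and Tang]\label{def:news}
There is \emph{sudden bad news} at time $t$ if (i) $\mu_{t^+}\succ\mu_{t^-}$, and (ii) $\mu\succeq\mu_{t^+}$ for every belief $\mu$ held at a time $t'>t$.
\end{definition}

\begin{theorem}[Hirsch and Tang]\label{thm:main}
Let $p$ be any information policy. If sudden bad news occurs with positive probability in an equilibrium of $\mathcal Q(p)$, then that equilibrium is not assortatively efficient.
\end{theorem}

The types who joined before the news did so when the expected price equaled the clock. By (ii), beliefs have become no more favorable since then. By (i), the news raises the expected price further, and the clock leaves no room for this. Our first lemma gives the relation between price and clock.

\begin{lemma}\label{lem:clock}
In an efficient equilibrium, fix an agent and a history $h$ with clock time $t$. Suppose that, for some $x$, all his types below $x$ are waiting, and that under $\Prob_h$ his price $Y$ is atomless and at most $x$. Then $\E_h[Y]\le t$. If one of his types $v$ joins at $h$, then $\Prob_h(Y<v)=1$ and $\E_h[Y]=t$.
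\end{lemma}

\begin{proof}
Let $U(v)$ be the best expected payoff that he can get from $h$ onward with value $v$. The payoff from any fixed plan is affine in $v$, with slope equal to the probability of being served. Hence $U$ is convex with slopes in $[0,1]$, and $U(0)=0$. A waiting type's equilibrium plan is optimal and serves him exactly when $Y<v$, so $U'(v)=\Prob_h(Y<v)$ for almost every $v<x$. This slope reaches $1$ at $x$, so the formula also holds above $x$. Integrating gives $U(v)=\E_h[(v-Y)^+]$. Thus
\begin{equation}\label{eq:pay}
\text{a waiting type $v$ has expected payment }\E_h[Y\mathbf 1_{\{Y<v\}}].
\end{equation}
No payment can now exceed $t$, and letting $v\uparrow x$ gives $\E_h[Y]\le t$.

A type $v$ who joins at $h$ is served with positive probability whatever his rivals' values are, because ties are broken at random. Efficiency therefore forces $\Prob_h(Y<v)=1$. So he is served for certain and pays $t$, and \eqref{eq:pay} reads $t=\E_h[Y]$.
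\end{proof}

To evaluate $\E_h[Y]$, we need to know which types are waiting.

\begin{lemma}\label{lem:cutoff}
In an efficient equilibrium, each history $h$ has a \emph{cutoff} $x>0$ such that every agent's set of waiting types is $[0,x]$ up to a null set, and every type that joins at or before $h$ is at least $x$. In particular, only a null set of types joins at $h$.
\end{lemma}

Call a history \emph{balanced} if all agents have the same set of waiting types there, up to a null set. Under symmetric strategies every history is balanced, and Lemma~\ref{lem:balance} in Appendix~\ref{app:asym} shows the same for every efficient equilibrium. The next proof uses only that $h$ and the histories before it are balanced.

\begin{proof}
Suppose type $v$ joins at a balanced history. If the waiting types above $v$ had positive measure, then with positive probability he would take one of the $\kappa$ remaining items while all $m+\kappa-1\ge\kappa$ waiting rivals had higher values. One of them would go without, contrary to efficiency. So almost every type above $v$ has already joined. The lemma follows by taking $x$ to be the infimum of the types that joined before $h$, or $\bar v$ if there are none. We have $x>0$ because some agents are still waiting.
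\end{proof}

By Lemma~\ref{lem:cutoff} and Bayes' rule, an agent's rivals in the queue have values at least $x$, and given $\kappa$ his $m+\kappa-1$ waiting rivals have independent values from $F$ conditioned on $[0,x]$. So Lemma~\ref{lem:clock} applies with $\E_h[Y]=\varphi(x,\mu_h)$. At a history with cutoff $x$ and clock time $t$,
\begin{equation}\label{eq:cap}
\varphi(x,\mu_h)\le t,\qquad\text{with equality if some type joins.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the equilibrium is efficient. Since sudden bad news has positive probability, it occurs, say at time $t$, along a play to which the lemmas apply. Let $x$ be the cutoff at the history with belief $\mu_{t^-}$. If $x=\bar v$, the queue is almost surely empty, and no belief strictly dominates $\mu_{t^-}$. So $x<\bar v$.

By Lemma~\ref{lem:cutoff}, almost every type $v>x$ joined at some time $t_v>t$, at a history whose cutoff $x_v$ lies in $[x,v]$. Let $\mu^v$ be the belief at that history. By \eqref{eq:cap}, condition (ii) and \eqref{eq:fosd},
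\[
t<t_v=\varphi(x_v,\mu^v)\le\varphi(x_v,\mu_{t^+}).
\]
Let $v\downarrow x$, and then use condition (i), \eqref{eq:fosd} and \eqref{eq:cap}:
\[
t\le\varphi(x,\mu_{t^+})<\varphi(x,\mu_{t^-})\le t.
\]
This is a contradiction.
\end{proof}

\begin{remark}
Hirsch and Tang also discuss values with unbounded support. The proof above evaluates $\varphi$ only at finite cutoffs, so it holds unchanged for $\bar v=\infty$ whenever histories are balanced, and in particular for symmetric equilibria. Only Appendix~\ref{app:asym} uses $\bar v<\infty$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

In an efficient queue the clock caps the expected clearing price, and agents join only when the cap binds. Sudden bad news would break the cap, and this proves the theorem of Hirsch and Tang.

The proof uses stochastic dominance only through \eqref{eq:fosd}, so any ranking of beliefs with that property can replace it in Definition~\ref{def:news}. With uniform values, for example, $g_\kappa(x)=xm/(m+\kappa)$, and any two beliefs can be ranked by the mean of $1/(m+\kappa)$.

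\appendix

\section{Beliefs and Null Sets}\label{app:null}

Fix a history and the record of who has joined and when. The announcer's draws depend on values only through this record. A waiting agent's value affects the record only through the fact that it is one of his waiting types. By Bayes' rule, the waiting agents' values are therefore independent, each distributed as $F$ conditioned on that agent's waiting types. In particular, $\Prob_h$ does not depend on the agent's own value.\footnote{An agent may not know whether a message at $t$ came before or after the entries planned for $t$. This matters only for the types who planned to join exactly at $t$. Whenever those entries can take place, Lemma~\ref{lem:cutoff}, applied to the history preceding the message, shows that these types form a null set.}

Now take an efficient equilibrium, and condition on the public information at the start and after each message. Along almost every play, each of these finitely many conditional laws gives probability one to an efficient allocation. By Fubini's theorem this remains true given a waiting agent's own value, except for a null set of his types. We discard those types. Almost surely, no realized value is discarded.

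Every other history arises from the latest of these laws by conditioning on continued silence while items remain. These events are nested, so the union of those with probability zero is null. Along almost every play, then, we condition only on events of positive probability, which preserves both efficiency and the optimality of the plans of waiting types. Thus at every history each waiting type $v$ follows an optimal plan, and $\Prob_h$-almost surely he is served if $v>Y$ and not if $v<Y$.

\section{Asymmetric Strategies}\label{app:asym}

An efficient allocation does not by itself make histories balanced. In the running example, the third customer could hold back until one of the other two had joined, and the tickets could still go to the two highest values. Incentives rule out such behavior.

\begin{lemma}\label{lem:balance}
In an efficient equilibrium, every history is balanced.
\end{lemma}

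\begin{proof}
Suppose a play has unbalanced histories, and let $t_0$ be the supremum of their clock times. The first history at $t_0$ is balanced, since its sets of waiting types are decreasing limits of the earlier ones. Each further history at $t_0$ is balanced, since by the proof of Lemma~\ref{lem:cutoff} only a null set of types joins at the one before. Let $x_0$ be their common cutoff. Unbalanced histories must then occur at times $t<t_0$ arbitrarily close to $t_0$.

Choose $t_1<t_0$ so that the play has no message in $[t_1,t_0)$, and let $h_t$ be its history at a time $t$ in this interval. All limits below are as $t\uparrow t_0$, and we take $t_1$ as close to $t_0$ as needed. When the clock leaves $t_0$ the agents are exchangeable, because they have acted alike so far and the announcer does not see names. The probability that no entry or message occurs between then and $t$ tends to one. So each agent assigns positive probability to reaching $h_{t_1}$, and his beliefs at $h_t$, about values and about who is waiting, converge in total variation to those he holds as the clock leaves $t_0$. Write $Y_r$ for the price of agent $r$, and $\pi_r(t)$ for his expectation of it at $h_t$. All the $\pi_r(t)$ have the same limit.

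\medskip\noindent
\textbf{Step 1: Each agent has his own cutoff.} Let $x_r=x_r(t)$ be the infimum of $x_0$ and the types of agent $r$ that join at times in $(t,t_0)$. As the clock leaves $t_0$, his price is atomless and at most $x_0$, and further conditioning preserves this. If his type $v$ joins at $t'\in(t,t_0)$, then $Y_r<v$ is certain at $h_{t'}$ by the tie-breaking argument in Lemma~\ref{lem:clock}, and hence also at $h_t$. No type $w>v$ can still be waiting at $h_t$. Otherwise, by copying $w$ at $h_{t'}$, type $v$ would be served for certain, never pay more than $t'$, and pay less with positive probability.

So the waiting types of $r$ at $h_t$ are $[0,x_r]$ up to a null set, $Y_r\le x_r$, and Lemma~\ref{lem:clock} applies to him. Also $x_r\to x_0$, since all planned entry times are strictly below $t_0$.

\medskip\noindent
\textbf{Step 2: If $h_t$ is unbalanced, no type of an agent with the highest cutoff joins.} Let $i$ have the lowest cutoff $x$, and let $j$ have the highest. Given who is waiting, the waiting agents have values above $x$ independently, with probabilities $\delta_r=1-F(x)/F(x_r)$. Here $\delta_i=0$, and the largest probability $\delta=\delta_j$ is positive and tends to $0$.

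Fix any agent $\ell$, and set $g_\kappa(x)=x$ for $\kappa\le0$. If $\kappa$ items remain and exactly $d$ of his waiting rivals have values above $x$, then $\min(Y_\ell,x)$ has conditional mean $g_{\kappa-d}(x)$. The event $d\ge2$ has probability $O(\delta^2)$. The price exceeds $x$ only if $d\ge1$, and then by at most $x_0-x$, so this excess has mean $o(\delta)$. Therefore, under the beliefs of $\ell$,
\[
\pi_\ell(t)=\varphi(x,\mu_{h_t})+\sum_{r\ne\ell}\delta_r\,\E_{h_t}\!\big[(g_{\kappa-1}(x)-g_\kappa(x))\mathbf 1_{\{r\text{ is waiting}\}}\big]+o(\delta).
\]
The first term does not depend on $\ell$, because the belief is common. By exchangeability, all the expectations in the sum tend to one constant $c>0$. Hence $\pi_i(t)-\pi_j(t)=c\delta+o(\delta)$, which is positive once $t_1$ is close to $t_0$. By Lemma~\ref{lem:clock}, $\pi_j(t)<\pi_i(t)\le t$, and so no type of $j$ joins.

\medskip\noindent
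\textbf{Step 3: Every cutoff at $t_1$ is below $x_0$.} Some types join at times arbitrarily close below $t_0$, so by Lemma~\ref{lem:clock} the common limit of the $\pi_r(t)$ is $t_0$. Suppose $x_r(t_1)=x_0$, and let $\varepsilon>0$ be the probability that $r$ assigns to reaching $h_{t_1}$ as the clock leaves $t_0$. At every $h_t$, each of his types below $x_0$ expects to pay at most $(1-\varepsilon)t_0+\varepsilon t_1$. By \eqref{eq:pay} the same bound holds for $\pi_r(t)$, which contradicts $\pi_r(t)\to t_0$.

\medskip
To finish, choose an unbalanced $h_t$ so close to $t_0$ that all its cutoffs exceed all the cutoffs at $t_1$. Pick a type $v$ strictly between the lowest and highest cutoffs at $h_t$. Every agent's type $v$ joins before the clock reaches $t_1$. Let $s\in(t_1,t]$ be the time at which the last of them does so. At $h_s$, the agents whose type $v$ joins have cutoffs at least $v$, all others have cutoffs at most $v$, and the lowest cutoff is below $v$. So $h_s$ is unbalanced, and a type of an agent with the highest cutoff joins there. This contradicts Step 2.
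\end{proof}

\end{document}
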